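\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{{\cal C}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\title{The Fractional Chromatic Number of Triangle-free Planar Graphs with $\Delta\leq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a triangle-free graph with $\Delta(G)\le 3$. Lu and Peng proved $\chi_f(G)\le 3-\frac3{43}$. Dvo\v r\'ak, Sereni, and Volec lowered this to $\frac{14}5$, and Dvo\v r\'ak, Lidick\'y, and Postle to $\frac{11}4$ apart from two connected graphs. The last bound was also the best one known for planar graphs. We prove that $\chi_f(G)\le\frac83$ when $G$ is planar. This is best possible and confirms a conjecture of Heckman and Thomas from 2006.
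\end{abstract}

\section{Introduction}

We study fractional colorings of triangle-free graphs of maximum degree at most 3. Recall that $\chi_f(G)\le r$ if and only if $G$ has a random independent set containing each vertex with probability at least $1/r$. In particular, $\alpha(G)\ge |V(G)|/\chi_f(G)$.

Let $G$ be triangle-free with $n$ vertices and $\Delta(G)\le3$. Staton \cite{St} proved $\alpha(G)\ge 5n/14$, and Heckman and Thomas \cite{HT1} conjectured $\chi_f(G)\le\frac{14}5$. The upper bounds $3-\frac3{64}$, $3-\frac3{43}$, $\frac{32}{11}$, and $\frac{43}{15}$ were obtained by Hatami and Zhu \cite{HZ}, Lu and Peng \cite{LP}, Ferguson, Kaiser, and Kr\'al' \cite{FKK}, and Liu \cite{Liu}. Dvo\v r\'ak, Sereni, and Volec \cite{DSV} then proved the conjecture. The strongest result so far is the computer-assisted theorem of Dvo\v r\'ak, Lidick\'y, and Postle \cite{DLP}: with two exceptions, every connected $G$ has $\chi_f(G)\le\frac{11}4$.

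Both $\frac{14}5$ and $\frac{11}4$ are attained, so a better constant needs a further hypothesis. The extremal examples are not planar. For planar $G$, Heckman and Thomas \cite{HT2} proved $\alpha(G)\ge 3n/8$ and conjectured $\chi_f(G)\le \frac83$. The best bound toward this conjecture has been the $\frac{11}4$ of \cite{DLP}. Here we prove the conjecture.

\begin{theorem}\label{t1}
If $G$ is planar, triangle-free, and $\Delta(G)\le3$, then $\chi_f(G)\le\frac83$.
\end{theorem}

The bound is sharp: subdividing two disjoint edges of $K_4$ twice each gives such a graph with $n=8$ and $\alpha=3$. Our proof uses neither a computer nor the results above. It does not settle the conjecture of Cames van Batenburg, Goedgebeur, and Joret \cite{CGJ} that planarity can be replaced by excluding six subgraphs.

The proof has two parts. The first is an inequality for packings of cycles (Theorem \ref{t2}). Together with a theorem of Seymour, it colors $G$ unless $G$ has a large piece in which all faces are odd. In such a piece we find two adjacent pentagons which allow us to color a subgraph of $G$ instead.

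Several ideas come from earlier work. Convex combinations of colorings are used in \cite{HZ,LP}. Giving larger demands to vertices of degree two, deleting a closed neighborhood before averaging, and the gluing along 2-edge-cuts follow \cite{DSV}. Pairing odd faces to find independent sets is familiar for fullerenes \cite{Gr,FKS}. The hypothesis of Theorem \ref{t2} was suggested by the criterion for orthogonal drawings without bends \cite{RNN}.

Section 2 contains the packing inequalities and the reductions for a minimal counterexample. In section 3 we define good pairs of pentagons and show how to use them. In section 4 we find a good pair and prove Theorem \ref{t1}.

\section{Lemmas and Notations}

All graphs have maximum degree at most 3. A {\it 2-vertex} has degree two and a {\it branch vertex} has degree three. A {\it thread} is a path between branch vertices whose internal vertices, if any, are 2-vertices. We identify a vertex set with the subgraph it induces, and a face with its boundary. A {\it pentagon} is a face of length five. A set or face is {\it plain} if it contains no 2-vertex of the whole graph. We write $\|Y\|$ for the number of edges inside $Y$ and $\partial(Y)$ for the number of edges leaving $Y$.

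A {\it coloring} gives each vertex a subset of $[0,8)$ of measure 3, so that adjacent vertices get disjoint sets. It exists if and only if $\chi_f\le\frac83$. A string such as $125$ denotes the union of the first, second, and fifth unit intervals. In a coloring, the ends of a path of length three share measure at most 2. A 2-vertex can be colored if its neighbors share measure at least 1.

\subsection{Budgets and packings of cycles}

A {\it budget} is a function $\beta\colon V(G)\to\{0,1,2,\ldots\}$ which is positive on branch vertices. It is {\it realizable} if some random independent set contains each $v$ with probability at least $\frac12-\frac{\beta(v)}8$. Thus $G$ is colorable if and only if $\beta\equiv1$ is realizable. We say that $v$ carries $\beta(v)+2-\deg(v)$ {\it tokens}, and we put
$$\kappa(Y)=\beta(Y)+2|Y|-2\|Y\|=\partial(Y)+(\mbox{number of tokens in }Y).$$
The budget is {\it valid} if $\kappa(Y)\ge4$ for every 2-connected $Y$. Splitting along bridges shows the following: if all 2-connected subsets of $Y$ have $\kappa\ge 4$, then $\kappa(Y)\ge4$ provided that $Y$ contains a cycle, or that $|Y|\ge2$ and $\beta\ge1$.

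Let $\C$ be a multiset of cycles. The {\it load} of an edge is the number of members of $\C$ through it. Let $w(v)$ be the largest load of an edge at $v$. We are interested in the inequality
\begin{equation}\label{pack}
4|\C|\le\sum_v\beta(v)w(v).
\end{equation}

\begin{lemma}\label{real}
If $G$ is planar and (\ref{pack}) holds for every multiset of odd cycles, then $\beta$ is realizable.
\end{lemma}
\pf We use the following theorem of Seymour \cite{Se} (see also \cite{GG}). In a planar graph with nonnegative even edge capacities, the least capacity of an edge set meeting all odd cycles equals the largest size of a multiset of odd cycles whose loads respect the capacities.

Let $\omega\ge0$ be an even integer weighting of the vertices, and give each edge $uv$ capacity $\min\{\omega(u),\omega(v)\}$. Take an optimal edge set and an optimal $\C$; then $w\le\omega$. Deleting the lighter end of each chosen edge leaves a bipartite graph of weight at least $\omega(V)-|\C|$. By (\ref{pack}), one of its sides has weight at least $\sum_v(\frac12-\frac{\beta(v)}8)\omega(v)$. The lemma follows by linear programming duality.\eop

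\begin{theorem}\label{t2}
If $\beta$ is valid, then (\ref{pack}) holds for every multiset of cycles. Here $G$ need not be planar and may have parallel edges.
\end{theorem}
\pf We use induction on the number of branch vertices. We may assume that $G$ is 2-connected and not a cycle. Suppress the 2-vertices of budget 0. Now $\kappa(Y)\ge4$ for $|Y|\ge2$, and $\kappa(Y)\ge3$ for $|Y|=1$.

\head{Case 1:} Some 2-edge-cut has branch vertices on both sides. Its edges have the same load $s$. Form two graphs, each by contracting one side to a vertex of budget 2. Adding this vertex to a set containing its neighbors does not change $\kappa$, so both budgets are valid. The sum of the two inequalities is (\ref{pack}) with $4s$ added to each side.

\head{Case 2:} Case 1 fails, and some 3-edge-cut has at least two branch vertices on each of its sides $A$ and $B$. Its edges $e_1,e_2,e_3$ are disjoint. Let their loads be $s_1\ge s_2\ge s_3$. For each side, contract the other side to a vertex of budget 1 and subdivide $e_i$ by a vertex of budget $t_i$. Adding the new vertex and two of these threads to a set changes $\kappa$ by $t_i+t_j-1$. Adding all three changes it by $t_1+t_2+t_3-3$.

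If every subset of a side containing all three ends has $\kappa\ge5$, then $t=(0,1,1)$ is valid for both sides. Otherwise such a subset of $A$, say, has $\kappa=4$. Taking unions shows that all such subsets of $B$ have $\kappa\ge6$. Hence at most one pair of ends in $B$ lies in a subset of $B$ with $\kappa=4$, since the union of two such subsets would have $\kappa\le4+4-3$. Choose $j\in\{2,3\}$, with $e_j$ in this pair if there is one. For $B$ take $t_j=1$ and the other entries 0. For $A$ take $(0,2,2)$ minus this vector. Both budgets are valid.

In either event the new vertices contribute $2(s_1+s_2+s_3)$ in total. This is four times the number of cycles counted twice, so (\ref{pack}) follows.

\head{Case 3:} Neither cut exists. Choose a vertex with a token for which $w$ is least. Let $e$ be a thread containing it, with ends $x,y$ and load $s$. Every token contributes at least $s$ to (\ref{pack}). Delete the edges and internal vertices of $e$ to get $G'$.

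In a 2-connected set of $G'$, count the branch vertices of $G$ that have degree two in the set. If there are at least four, then $\kappa\ge4$ without any token of $G$. The only other candidates are $V(G')$ and, when $G$ has more than two branch vertices, the two sets obtained by deleting $x$ or $y$ with the interiors of its threads. For them the count is $2,3,3$, so they contain at least $2,1,1$ tokens of $G$. Reserve two tokens that meet these three requirements. There are at least four tokens, and we remove two others. This gives a valid budget on $G'$ and saves at least $2s$.

By doubling $\C$, assume $s$ is even. Let $\mu$ be the largest multiplicity of a cycle through $e$. We can form $\min\{s/2,s-\mu\}$ disjoint pairs of different cycles through $e$. Replace each pair by a cycle in its symmetric difference, and discard the unpaired cycles through $e$. No load increases. If $\mu\le s/2$, then $4|\C|$ drops by $2s$. Otherwise it drops by $2s+2(2\mu-s)$. In that case $2\mu-s$ copies of one cycle were discarded, and $x,y$ have degree two in $G'$, so $w(x)$ and $w(y)$ each drop by at least $2\mu-s$. Induction on $G'$ finishes the proof.\eop

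\subsection{Even faces}

\begin{lemma}\label{double}
Let $G$ be a plane subdivision of a 3-connected cubic graph, and let $Z$ be a face. Assume that $\beta$ is 0 on the 2-vertices of $Z$ and at most 2 on its branch vertices. If there are at least two tokens, and $\kappa(Y)\ge4$ for every 2-connected $Y\not\supseteq Z$, then (\ref{pack}) holds whenever $Z\notin\C$.
\end{lemma}
\pf The cycle $Z$ is induced and $G-Z$ is connected. Call the edges between them {\it spokes}. Take two copies of $G-Z$. For each spoke $vu$ with $v\in Z$, join the two copies of $u$ to a new vertex $\bar v$ of budget $2\beta(v)-2$. We claim that this {\it double} has a valid budget.

Only a 2-connected set meeting both copies needs checking. Let $Y$ be a component of its part in one copy. Let $c(Y)$ count the tokens in $Y$, the tokens at the ends in $Z$ of the spokes of $Y$, and the edges from $Y$ to $G-Z-Y$. The value of $\kappa$ in the double is at least the sum of all the $c(Y)$, so it suffices to show $c(Y)\ge2$. This is clear if $Y=G-Z$ or if two edges join $Y$ to $G-Z-Y$. If just one does, then by planarity the spokes of $Y$ are consecutive, and there are at least two. Let $A$ be the arc of $Z$ that they span. Then $c(Y)=\kappa(Y\cup A)-2\ge2$.

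Suppose $a$ members of $\C$ avoid $Z$ and $m$ meet it. Take two copies of each of the former. From each of the latter choose a path between two consecutive visits to $Z$ whose interior is nonempty, and join its two copies into a cycle. We get $2a+m$ cycles, with $w(\bar v)\le w(v)$ and $\sum w(\bar v)=2m$. Theorem \ref{t2} gives
$$4(2a+m)\le2\sum_{u\notin Z}\beta(u)w(u)+2\sum_{v\in Z}\beta(v)w(v)-4m,$$
which is (\ref{pack}).\eop

A plane graph is {\it solid} if it arises from a cyclically 4-edge-connected cubic graph with at least eight vertices by subdividing each edge at most twice. The dual of that cubic graph is a triangulation without separating triangles. Hence:
\begin{description}
\item[(S1)] Two faces are disjoint or meet in one thread. Three pairwise adjacent faces have a common vertex, and no four faces are pairwise adjacent. Every cycle has at least four branch vertices. Every cycle of length at most five is a face.
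\item[(S2)] If $Y$ and its complement each contain two branch vertices, then $\partial(Y)\ge4$.
\end{description}

\begin{lemma}\label{even}
Let $Z$ be an even face of a solid graph $G$.
\begin{enumerate}
\item Suppose $\beta$ has exactly two tokens, they lie on 2-vertices outside $Z$, and they are not both on one thread that meets $Z$. Then (\ref{pack}) holds whenever $Z\notin\C$. In particular, $\beta$ is realizable.
\item If another even face is disjoint from $Z$, then $G$ is colorable.
\end{enumerate}
\end{lemma}
\pf Let $Y\not\supseteq Z$ be 2-connected with $\partial(Y)\le3$. By (S2), $Y$ omits only the interior of a thread of $Z$, or only a branch vertex of $Z$ with the interiors of its threads. It contains two tokens in the first case and at least one in the second. So Lemma \ref{double} gives part 1.

For part 2, suppress all 2-vertices and let $\beta\equiv1$. It suffices to prove (\ref{pack}) when $\C$ omits two disjoint faces $Z,Z'$. Let $M$ be the largest load and $E=4|\C|-\sum w(v)$. Subdividing two edges outside $Z$ and applying part 1 gives $E\le2M$. Now double the graph and $\C$ along $Z$ as above, and suppress the vertices $\bar v$. The new dual consists of two copies of the old dual minus $Z$, glued along an induced cycle. It has no separating triangle, so the new graph is solid. The two copies of $Z'$ are disjoint and omitted, $M$ does not grow, and the new value of $E$ is at least $2E$. This can be repeated indefinitely, so $E\le0$.\eop

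\subsection{Minimal counterexamples}

Let $D_{19}$ be the dodecahedron minus a vertex. A {\it theta} consists of two pentagons that share a 2-vertex and have no other 2-vertex.

\begin{lemma}\label{min}
Let $G$ be a plane counterexample to Theorem \ref{t1} with the fewest vertices.
\begin{enumerate}
\item No 2-vertex lies on a 4-cycle.
\item $G$ arises from a 3-connected cubic graph $H\ne K_4$ by subdividing each edge at most twice.
\item $G$ has no induced $D_{19}$.
\item $G$ has no theta.
\end{enumerate}
\end{lemma}
\pf Clearly $G$ is 2-connected and not a cycle. A 2-vertex on a 4-cycle could copy the colors of the opposite vertex, which proves part 1.

\head{Part 2.} Suppose a cut $\{x_1y_1,x_2y_2\}$ has at least three vertices on each side. Color each side with the other side replaced by a path of length three. Then $x_1,x_2$ share measure $t\le2$, and $y_1,y_2$ share measure $t'\le2$. Rearrange the colors so that the two shared parts are disjoint, the private parts of $x_1,y_2$ are nested, and those of $x_2,y_1$ are nested. This needs measure $6+|t-t'|\le8$, so $G$ is colorable. Hence $H$ is 3-edge-connected and no edge is subdivided three times. If $H$ has two or four vertices, part 1 shows that $\beta\equiv1$ is valid, and Theorem \ref{t2} and Lemma \ref{real} color $G$.

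\head{Part 3.} With indices modulo 3, the edges of $D_{19}$ are
$$cn_i,\ n_ia_i,\ n_ib_i,\ b_ia_{i+1},\ a_iA_i,\ b_iB_i,\ A_iB_i,\ B_ix_i,\ x_iA_{i+1}.$$
Color $c,n_0,a_0,b_0,A_0,B_0,x_0$ by $456,237,168,156,245,378,124$, and apply the permutation $(123)(456)$ to raise the index. This is a coloring of $D_{19}$.

The dodecahedron has $\chi_f=\frac52$, so the $x_i$ have no common neighbor. Color $G-D_{19}$; if all $x_i$ have outside neighbors, first join two different ones by a path of length three. Let $U_i$ be the color set of the outside neighbor of $x_i$, or $\emptyset$ if there is none. Then $|U_0\cap U_1\cap U_2|\le2$. We must place the colors $1,\ldots,6$ as disjoint unit sets so that $x_i$ avoids $U_i$. Each of $1,2,3$ has available measure at least 2, and together they have at least $8-\frac92$. Each of $4,5,6$ has at least 5, and together they have at least 6. Hall's theorem gives the placement.

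\head{Part 4.} Let the pentagons be $xzyba$ and $xzydc$, with vertex set $\Theta$. We use the same letter for a vertex and its color set. By planarity and 2-connectivity, the third neighbors $a',b',c',d'$ of $a,b,c,d$ lie outside $\Theta$. Moreover,
\begin{equation}\label{cross}
\mbox{$G-\Theta$ has no disjoint paths from $a'$ to $d'$ and from $b'$ to $c'$.}
\end{equation}

We first show that a coloring of $G-\Theta$ extends if $|a'\cap b'|$ and $|c'\cap d'|$ are at most 2 and have sum at most 3. Choose disjoint unit sets $S_1,S_2,S_3$ such that $S_1$ avoids $a'\cup c'$, $S_2$ avoids $b'\cup d'$, and $S_3$ covers all but measure at most 1 of each of $a'\cap b'$ and $c'\cap d'$. Let $M$ be the rest, of measure 5. Give $S_1$ to $a,c$ and $S_2$ to $b,d$. By Hall's theorem these four vertices can be completed inside $M$. Give $S_2\cup S_3$ to $x$ and $S_1\cup S_3$ to $y$, complete each inside $M$, and color $z$.

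If $a',b'$ have no common neighbor, a coloring of $G-\{x,y,z,a,b\}+a'b'$ meets this condition. So $a',b'$ have a common neighbor $g$, and similarly $c',d'$ have one, $h$. If $a'=d'$ or $b'=c'$, then $g=h$, contrary to (\ref{cross}). Next delete $z$ and contract each of $\{a,x,c\}$ and $\{b,y,d\}$. A coloring of this graph gives one of $G$ with $a=c$ and $b=d$. So it has a triangle, and we may assume $a'c'\in E(G)$.

Suppose $g$ or $h$ is among $a',b',c',d'$. Then (\ref{cross}) and 2-connectivity force $G-\Theta$ to be the path $a'c'b'd'$ or $c'a'd'b'$. Color it $123,678,345,128$ in order; this extends.

Otherwise $g,b',d',h$ are distinct vertices of $G'=G-\Theta-\{a',c'\}$. It suffices to color $G'$ with
\begin{equation}\label{seven}
|g\cap h|\le2,\qquad |g\cup b'\cup d'\cup h|\ge7.
\end{equation}
Indeed, the complements of $g\cup b'$ and $h\cup d'$ then contain disjoint sets of measure $\frac32$. Give these to $a'$ and $c'$, and complete both by Hall's theorem. Then $|a'\cap b'|,|c'\cap d'|\le\frac32$.

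Join one of the pairs $\{g,h\}$, $\{b',d'\}$ by an edge and the other through a new 2-vertex. Either choice gives a minor of $G$ with a 5-cycle that forces (\ref{seven}). So both choices create triangles. Thus both pairs are edges, or both have common neighbors in $G'$. In the first case $G'$ is the cycle $gb'd'h$, which we color $123,567,234,678$. In the second put $g=123$, $h=234$, and $b'=d'=567$. If $gd'$ or $hb'$ is an edge, then $G'$ has no other vertices by (\ref{cross}). Otherwise, by part 2, the rest of $G'$ consists of a common neighbor $s$ of $g,h$, a common neighbor $s'$ of $b',d'$, and possibly a thread between them. Take $(s,s')=(568,128)$ if this thread has length two, and $(567,123)$ otherwise.\eop

\section{Good pairs and Theorem \ref{t3}}

A {\it pair} consists of pentagons $pa_1a_2a_3q$ and $pb_1b_2b_3q$ that meet exactly in the edge $pq$. Let $K$ be its vertex set. Its {\it corners} are $a_1,a_3,b_1,b_3$, and its {\it middle} vertices are $a_2,b_2$. If one of these six is a branch vertex $u$, let $u'$ be its third neighbor. In our applications, $K$ and the neighbors of its corners lie in a subgraph of girth five of a solid graph. So by (S1), $K$ is induced and $a_1',a_3',b_1',b_3'$ are distinct when they exist.

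Let $G_p=G-\{p,q,a_1,b_1\}$. Define a budget $\beta_p$ on $G_p$ as follows. It is 0 on $a_2,a_3,b_2,b_3$. If $a_2$ is a branch vertex, put $\beta_p(a_1')=0$ and $\beta_p(a_3')=2$, for those of the two that exist. Do the same for $b_2$. All other values are 1. Define $G_q$ and $\beta_q$ by exchanging $p$ with $q$ and the index 1 with 3.

\begin{lemma}\label{extend}
If $\beta_p$ and $\beta_q$ are realizable, then $G$ is colorable. The same holds if the construction is applied to several pairs at once, provided the sets $K\cup\{a_1',a_3',b_1',b_3'\}$ are disjoint.
\end{lemma}
\pf Let $I$ realize $\beta_p$ with equality. Exactly one of $a_2,a_3$ is in $I$, so $a_2'$ and $a_3'$ are never both in $I$. The probabilities of $a_1',a_2'$ are at most $\frac12$, and that of $a_3'$ is at most $\frac38$. We choose $I\cap K$ anew. Take $a_2$ on an event of probability $\frac38$ that contains $\{a_3'\in I\}$ and avoids $\{a_2'\in I\}$. Take $a_3$ on the complement. Take $a_1$ on a part of this complement of probability $\frac18$ on which $a_1'\notin I$. Treat the $b_i$ likewise, and take $p$ whenever $a_1,b_1\notin I$.

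Now $p,a_1,a_2,a_3,q$ have probabilities at least $\frac68,\frac18,\frac38,\frac58,0$. Averaging with the set obtained from $\beta_q$ gives every vertex at least $\frac38$. Several pairs are handled one after another; only their middle vertices can be adjacent to another pair.\eop

We now need conditions under which $\beta_p$ is valid. Let $G$ be solid. Write
$$k(Y)=3|Y|-2\|Y\|=\partial(Y)+(\mbox{number of 2-vertices in }Y),$$
which is $\kappa(Y)$ for $\beta\equiv1$. The usual cut inequalities give
\begin{equation}\label{sub}
k(A)+k(B)\ge k(A\cap B)+k(A\cup B),\qquad k(A)+k(B)\ge k(A\setminus B)+k(B\setminus A).
\end{equation}
A set is {\it filled} if it contains exactly those 2-vertices whose threads have both ends in it. Passing to the filled set with the same branch vertices does not increase $k$. A {\it 4-set} is a filled plain set with $k\le4$ that contains a cycle. A {\it 5-set} is a filled set with $k\le5$ and at least six vertices.

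We consider a solid graph $G$ with no theta in one of four settings. Let $n_2$ be its number of 2-vertices.
\begin{description}
\item[(A)] $X_0$ is a minimal 4-set, the faces contained in it are odd, and no outside vertex has two neighbors in it. A face $Z\not\subseteq X_0$ may be prescribed.
\item[(B)] $G$ is cubic, has no cyclic 4-edge-cut, and is not the dodecahedron. All faces avoiding a given vertex $v$ are odd. A face $Z\ni v$ may be prescribed. Put $R=G-v$ and $X_0=V(G)$.
\item[(C)] $G$ has no 4-set and $n_2=3$. Two of the 2-vertices are adjacent to a branch vertex $v$, and all faces avoiding $v$ are odd. Delete these three vertices to get $R$, and put $X_0=R$.
\item[(D)] $G$ is not colorable, has no 4-set and no induced $D_{19}$, and $n_2\in\{2,3\}$. No two subdivided threads share an end. Put $X_0=V(G)$.
\end{description}
In (A) and (C) we have $k(X_0)=4$ and $X_0$ is 2-connected. No two vertices of degree two in $X_0$ are adjacent, since deleting them would leave a forbidden 4-set. In (D) the 2-vertices lie on at least two threads, so every even face contains one by Lemma \ref{even}.

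For $Y\subseteq X_0$ in (A), and for any $Y$ in the other settings, we have the following two facts. The second holds because there is no 4-cycle and no theta.
\begin{description}
\item[(K1)] If $|Y|\ge3$ and $k(Y)\le4$, then $Y=X_0$ in (A), $Y$ misses at most two vertices in (B), and $Y$ misses at most one branch vertex in (C) and (D). In (C) and (D), it misses none if $k(Y)\le3$.
\item[(K2)] If $3\le|Y|\le7$ and $k(Y)\le5$, then $Y$ is a pentagon or a path on three vertices.
\end{description}
In (A), every set $Y$ satisfies
\begin{equation}\label{trace}
\min\{k(Y\cap X_0),\,k(X_0\setminus Y)\}\le k(Y).
\end{equation}
This follows from (\ref{sub}), because $k(Y\cup X_0)\ge4$ if $|Y\setminus X_0|\le1$, and $k(Y\setminus X_0)\ge4$ otherwise. Also, a set of minimum degree at least two that meets $X_0$ has at least three vertices in it. So in all settings:
\begin{description}
\item[(K3)] Let $Y$ have minimum degree at least two and meet $X_0$. Then $k(Y)\ge5$ if $Y$ misses three branch vertices of $X_0$. In (C) and (D), two suffice.
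\end{description}

In (A), a 5-set is {\it admissible} if it lies in $X_0$ and misses at least three vertices of $X_0$. In the other settings, a 5-set is {\it admissible} if its complement contains a cycle and the following holds.
\begin{itemize}
\item In (B), it lies in $R$.
\item In (C), it lies in $R$, and it is plain or has no neighbor outside $R$.
\item In (D), all faces contained in it are odd.
\end{itemize}
If there is an admissible set, let $X$ be a minimal one. If $Z$ is a pentagon in (B), then $G-Z$ is admissible, and we choose $X$ inside it. If there is no admissible set, let $X$ be $X_0$ in (A), $R$ in (B) and (C), and $V(G)$ in (D).

The faces contained in $X$ are {\it inner}. Suppose $X\neq V(G)$. Then $X$ has at most one 2-vertex and its inner faces are odd. It is 2-connected by (K1), and its complement is connected because $\partial(X)\le5$. Draw the complement outside the {\it outer cycle} of $X$. A {\it post} is a vertex of this cycle with degree two in $X$. If $X$ is admissible, minimality and (K1) give $k(X)=5$ and
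\begin{description}
\item[(K4)] every proper subset of $X$ with $k\le5$ has at most five vertices.
\end{description}
In (C) with no admissible set we use instead:
\begin{description}
\item[(K5)] If $Y\subseteq R$ is a 5-set and $G-Y$ has a cycle, then $|R\setminus Y|\le5$.
\end{description}
Indeed, $Y$ has a 2-vertex and a neighbor outside $R$. So $R\setminus Y$ is plain with $\partial\le3+2$, and it is not admissible.

We say $X$ has {\it type II} if it is admissible and has a 2-vertex off its outer cycle, {\it type III} if $X=V(G)$, and {\it type I} otherwise. A pair of inner faces with at most one 2-vertex is {\it eligible} if
\begin{itemize}
\item in type I, no corner is a post and neither face is adjacent to $Z$;
\item in type II, and in type III with $n_2=2$, no corner is a 2-vertex.
\end{itemize}
The neighbors of the corners then lie in $X_0$. If a corner is a 2-vertex, then $n_2=3$ and its thread is disjoint from the other subdivided threads.

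A face is {\it short} if it has exactly three vertices in $X_0$. It is {\it threatening} if it is short or is a pentagon contained in $X_0$. The {\it end face} of a pair at $p$ is the third face $T$ at $p$. This end is {\it blocked} if $T$ is a plain pentagon and the face across its edge opposite to $p$ is threatening. The end is {\it clear} if $T$ is inner and the end is not blocked, or if $X$ has type II and $T$ is a non-inner face with at least four vertices in $X$. An eligible pair is {\it good} if a middle vertex is a 2-vertex or both ends are clear.

\begin{theorem}\label{t3}
For a good pair, the budget $\beta_p$ has $\kappa(W)\ge4$ for every 2-connected $W\subseteq V(G_p)$, except possibly when $W=V(G_p)$ and $n_2\le1$. The same holds for $\beta_q$.
\end{theorem}

The proof uses the following lemma, which we prove afterwards.

\begin{lemma}\label{wit}
Consider an eligible pair. Let $W$ be a 2-connected set that meets $X$ and has $k(W)\le5$. Suppose $W$ avoids a connected set of six vertices of $K$ that includes one of the two pentagons. In (A), $W\cap X_0$ is a pentagon or a path on three vertices. In the other settings, $W$ is a pentagon.
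\end{lemma}

\noindent{\bf Proof of Theorem \ref{t3}:} If $a_2$ or $a_3$ is in $W$, then both are branch vertices and $a_2,a_3,a_3'\in W$. Let $J$ be the set of those of $a_2,b_2,a_1',b_1'$ that lie in $W$ and have budget 0. Then $\kappa(W)\ge k(W)-|J|$. If $J=\emptyset$, use (S2). Up to symmetry there are six other cases.

\head{Case 1:} $|J|=1$, $J=\{a_2,a_1'\}$, or $J=\{a_2,b_2\}$. Let $Y$ be $W$, $W+a_1$, or $W+q$, respectively. Then $\kappa(W)\ge k(Y)-1\ge4$ by (K3). This is the only case if a middle vertex is a 2-vertex. So from now on $a_2,b_2$ are branch vertices and both ends are clear.

\head{Case 2:} $|J|=4$. Let $Y=W\cup K$. Then $\kappa(W)=k(Y)+2$, and $k(Y)\ge2$ unless $Y=V(G)$ and $n_2\le1$.

\head{Case 3:} $J=\{a_2,b_2,a_1'\}$. Let $Y=W\cup\{q,p,a_1\}$, so $\kappa(W)=k(Y)$. If $b_1$ is a branch vertex, then $Y$ misses $b_1$ and $b_1'$, and $k(Y)\ge4$ by (S2) or (K1). Otherwise $n_2=3$. By (K1) we may assume that $Y$ contains all branch vertices. The thread of $b_1$ then contributes 2 to $k(Y)$, and the other subdivided threads contribute at least 2.

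\head{Case 4:} $J=\{a_2,a_1',b_1'\}$. Let $Y=W\cup\{p,q,a_1,b_1\}$, which misses $b_2,b_3$. If $b_3'\in W$, then $\kappa(W)=k(Y)\ge4$. Otherwise $\kappa(W)=k(Y)-1$. Now (K3) applies, unless $b_3$ is a 2-vertex. In that event, either $Y$ misses a second branch vertex, or its filled set has $\partial=3$ and contains the other two 2-vertices. Again $k(Y)\ge5$.

\smallskip
In the last two cases we may suppose $k(W)\le5$, and Lemma \ref{wit} applies. (In Case 6, $W$ meets $X$ because the end is clear.) Let $T$ be the end face at $p$.

\head{Case 5:} $J=\{a_2,b_1'\}$. As $a_2,a_3,a_3',b_1'\in W\cap X_0$, these four vertices lie on a pentagon $F$. The faces $F$, $T$, and $pa_1a_2a_3q$ are pairwise adjacent, so they have a common vertex. This forces $a_1$ to be a 2-vertex and $F\cap T$ to be a thread from $a_2$ to $b_1'$. That thread is not subdivided, since it meets the thread of $a_1$. So $T$ is a pentagon and we have a theta, a contradiction.

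\head{Case 6:} $J=\{a_1',b_1'\}$. Suppose first that we are in (A) and $W\cap X_0$ is a path. Its ends have neighbors outside $X_0$. If they are $a_1'$ and $b_1'$, then $T$ is an inner hexagon, which is impossible. Otherwise $a_1'b_1'$ is an edge of a short face and the end is blocked.

So $a_1',b_1'$ lie on a threatening pentagon $F$, and they are the ends of the thread $F\cap T$. Thus $T$ has five branch vertices. In type II, a non-inner face has at least two branch vertices outside $X$ by (S2). Since the end is clear, $T$ is inner and is not a plain pentagon. Hence $F\cap T$ contains one 2-vertex $z$, the face $T$ is a hexagon, and $X$ has type III.

The filled set on the branch vertices outside $T$ has $\partial=5$ and contains the induced path $a_2a_3qb_3b_2$. It is not admissible, so it has a 2-vertex $z'$. Lemma \ref{even} applied to $T$ gives $n_2=2$. The filled set on the branch vertices outside $F$ is then a 5-set, so it contains an even face $T'$. By Lemma \ref{even} applied to $T$ and to $T'$, we can realize the budget with two tokens on $z'$ and the budget with two tokens on $z$. Their average colors $G$, contrary to (D).\eop

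\noindent{\bf Proof of Lemma \ref{wit}:} First let $X$ be admissible. By (K4), $k(X\setminus W)\ge6$. Put $U=W\cap X_0$ in (A) and $U=W$ otherwise. Suppose $k(U)\le5$. By (\ref{sub}), $k(U\setminus X)\le4$, so $|U\setminus X|\le2$ by (K1). Then $k(U\cup X)\ge5$ by (K1), and $k(U\cap X)\le5$ by (\ref{sub}). Hence $|U|\le7$, and (K2) applies.

If $k(U)>5$, we are in (A), and $U'=X_0\setminus W$ has $k(U')\le5$ by (\ref{trace}). Since $k(U'\cap X)\ge6$, we get $k(U'\cup X)\le4$, so $U'\cup X=X_0$. Then $k(U'\setminus X)\ge5$, and $U=X\setminus U'$ has $k(U)\le5$ after all.

Now suppose there is no admissible set. In (A) this gives $k(X_0\setminus W)\ge6$. So $k(W\cap X_0)\le5$, whence $|W\cap X_0|\le5$. In the other settings, suppose $W$ is not a pentagon. Filling it gives a 5-set $W_1$. Let $W_2$ be the filled set on the other branch vertices. Both contain cycles.

In (B), one of $W_1,W_2$ is admissible. In (D), $W_1$ contains an even face and hence a 2-vertex, so $\partial(W_2)=4$. By Lemma \ref{even}, $W_2$ has at most one 2-vertex and no even face, so it is admissible. In (C), (K5) forces $v\in W_1$. Then $W_1$ has exactly one 2-vertex, adjacent to $v$, and $W_2\subseteq R$ is a 5-set. By (K5), $|W_1|\le7$, contrary to (K2).\eop

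\section{Finding a good pair}

\begin{theorem}\label{t4}
In each of the settings (A)--(D) there is a good pair.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{t4}:} Suppose not. An inner face is a {\it boundary} face if it meets the outer cycle, and {\it interior} otherwise. In type III every face is interior. An inner face is {\it big} if it is not a pentagon. In types I and II, big faces have odd length at least 7, and the following hold.
\begin{description}
\item[(P1)] No two vertices of degree two in $X$ are adjacent.
\item[(P2)] A boundary face meets the outer cycle in one path, which has at most one post. Suppose two boundary faces share a thread that avoids the outer cycle. Then they separate from the rest of $X$ a single pentagon, which contains a post and a 2-vertex off the outer cycle.
\item[(P3)] If a threatening non-inner face meets $X$, it does so in a path on three vertices whose ends are posts.
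\end{description}
For admissible $X$, deleting two vertices that violate (P1) would contradict (K4) or (K2). For $X_0$ and $R$, (P1) is already known.

For (P2), a face with two such paths gives a 2-edge-cut of $X$, and two faces as described give a 3-edge-cut. Each side contains a cycle, and one side has $k\le5$. By (K4), (K5), or the absence of admissible sets, some side is a pentagon. By (P1) the cut has three edges, and the other two vertices of the pentagon are nonadjacent. They cannot both be posts, since their common neighbor would then have degree two.

For (P3), the path has at least three vertices by (P1). A pentagon with exactly four vertices in an admissible $X$ would contradict (K1) once its fifth vertex is added. In (B) with $X=R$, no pentagon contains $v$, since its complement would be admissible. If $X=X_0$, the claim is immediate.

Let $P$ be an inner pentagon with a 2-vertex $z$ that is not a post. It has four neighbors: the {\it near} face containing $z$, the {\it far} face across the edge opposite to $z$, and two {\it side} faces. The near face is not a pentagon, as there is no theta. Unless $P$ is a boundary face in type I, the far face is not a plain inner pentagon, as that would give a good pair. If $P$ is interior and corners may be 2-vertices, no side face is a plain pentagon either, because both ends of that pair would be clear.

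For an interior plain pentagon $c$, list its neighbors cyclically as $r_i$, with $i$ modulo 5. Let $o_i$ be the third face at the end of $r_i\cap r_{i+1}$ that is not on $c$. The end faces of the pair $(c,r_i)$ are $r_{i\pm1}$. The pair can be blocked at $r_{i+1}$ only if $o_{i+1}$ is threatening, and at $r_{i-1}$ only if $o_{i-2}$ is.

\head{Claim 1:} {\it Some $r_i$ is big.}

Suppose all are pentagons. They are plain, as otherwise there is a theta or a good pair. With $c$ they form a set $Y$ of 15 vertices. Consecutive faces $o_i$ share one of the five edges leaving $Y$, so a short one is not next to one contained in $X_0$. If two consecutive ones are short, then $k(X_0\setminus Y)\le3$. So $X_0\setminus Y$ is one vertex, which lies on a 4-cycle, a contradiction. Three consecutive pentagons $o_i\subseteq X_0$ give a copy of $D_{19}$, with $k\le3$. This is impossible in each setting. Hence no three consecutive $o_i$ are threatening.

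By (S1) at most one $o_i$ is $Z$. If $o_1=Z$ is threatening, it is short, and $(c,r_4)$ is good. Otherwise label the faces so that $o_1$ is not threatening and no other $o_i$ is $Z$. The pairs $(c,r_3),(c,r_5),(c,r_4)$ are eligible. So $o_4$, $o_3$, and one of $o_5,o_2$ are threatening, a contradiction.

\head{Claim 2:} {\it No two interior plain pentagons are adjacent.}

Call an inner pentagon {\it exceptional} if it is adjacent to $Z$, or if it has a 2-vertex and corners may not be 2-vertices. If a pentagon forms a pair with an interior plain pentagon and both end faces are big, then it is exceptional.

Suppose exceptional faces $s,s'$ are separated along a big face $m$ by two or three plain faces. We claim that $s\ne s'$ and that $X$ has type III. If $s=s'$, then $m$ has length at most 5. Type II has at most one exceptional face. In type I, the faces $Z,s,m,s'$ determine a 4-edge-cut, one side of which lies in $X$ and has no post. That side has at most two vertices by (K1), so $m$ has length at most 6, which is impossible. Type III has at most two exceptional faces. Therefore
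\begin{equation}\label{three}
\mbox{there are no three exceptional faces pairwise separated in this way.}
\end{equation}

A pair of interior plain pentagons must be blocked at some end. By (P3) that end face is also an interior plain pentagon. So if the claim fails, three such faces $t_1,t_2,t_3$ meet at a vertex. The faces around them are $s_1,m_3,s_2,m_1,s_3,m_2$ in cyclic order. Here $s_i$ lies across the edge of $t_i$ opposite to that vertex, and $m_i$ is adjacent to the two $t_j$ with $j\ne i$. Any pentagon among the $m_i$ is plain, since otherwise some $t_j$ is its far face and the two form a good pair.

Suppose $m_1$ is an interior pentagon. The pairs $(t_1,t_2)$ and $(t_1,t_3)$ show that each of $\{s_3,m_3\}$ and $\{s_2,m_2\}$ contains a pentagon. By Claim 1, each of $\{s_2,m_3\}$ and $\{s_3,m_2\}$ contains a big face. Exchanging $t_1$ and $m_1$ if necessary, $s_2,s_3$ are pentagons and $m_2,m_3$ are big. The fifth neighbor $n$ of $m_1$ is big by Claim 1. So $(t_2,t_3)$ is blocked at $t_1$, and $s_1$ is a pentagon. The pair $(m_1,t_2)$ is blocked at $s_2$, so $s_2$ is interior and its neighbor $s_2'$ between $m_3$ and $n$ is a pentagon. We get $s_3'$ similarly. Now $s_1,s_2',s_3'$ are exceptional and are separated along $m_3,n,m_2$, contrary to (\ref{three}).

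Thus no $m_i$ is an interior pentagon, and so all $s_i$ are pentagons. By (\ref{three}) we may assume that $m_3$ is a boundary pentagon. Then $s_1,s_2$ are boundary faces, $m_1,m_2$ are big by Claim 1, and $s_3$ is exceptional.

In type I, $s_3$ is adjacent to $Z$ and $X$ is plain. So one of $m_1,m_2$, say $m_2$, is a boundary face. By (P2) its only inner neighbors are $s_1,t_1,t_3,s_3$, and it has length at most 6. This is a contradiction.

In type II, $s_3$ contains the 2-vertex and $s_1,s_2$ are plain. The pair $(t_1,m_3)$ is blocked at $s_1$, so the neighbor $u\neq t_1$ of $s_1$ next to $m_2$ is threatening. Suppose $u$ is inner. Then $u\neq s_3$, and the end faces of $(s_1,u)$ are $m_2$ and the non-inner face along $m_3$. This pair is good. So $u$ is not inner, and $s_1,m_2$ have posts by (P3). Similarly $s_2,m_1$ have posts, and these are all four posts of $X$. Delete the edges $m_2\cap t_3$ and $t_3\cap m_1$, and the outer edges of $m_2,m_1$ beyond their posts. This cuts off a set with $k=5$ containing $s_3$, which equals $s_3$ by (K4). Then one of $m_1,m_2$ has length 6. Claim 2 is proved.

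\smallskip
Give each inner face $f$ the charge $|f|-6$, plus 1 if it is a boundary face.

\head{Type III.} The total charge is $2n_2-12$. Each big face sends $\frac13$ to each adjacent plain pentagon. A plain pentagon has at most two neighboring pentagons if $n_2=2$, and none if $n_2=3$. So it ends with nonnegative charge. By Claim 2, so do the faces of length at least 7. There are at most three hexagons, by Lemma \ref{even} and (S1). Each has a 2-vertex, so it sends at most $\frac23$. The total is thus at least $-n_2-2>2n_2-12$, a contradiction.

\smallskip
In the other types, let $j\in\{0,1\}$ be the number of 2-vertices of $X$ off the outer cycle. By Euler's formula and (P2), the total charge is $k(X)+j-6$. This is at most $-1$ in type I and is 0 in type II. There is at most one pentagon $P$ as above.

Let $c$ be an interior plain pentagon. A maximal sequence $r_1,\ldots,r_m$ of consecutive pentagons around $c$ either consists of an interior $P$ alone, in type II, or consists of boundary faces. In the latter case we call it a {\it run}. Its {\it flanks} $r_0,r_{m+1}$ are big, and $m\le4$. Suppose $r_0$ is interior. Then $c,r_0,o_0,r_2$ are inner, so the fifth edge of $r_1$ is an outer edge with no post. Hence $r_2$ is a boundary face, and $o_1$ is a non-inner face with at least four vertices in $X$. It is not threatening, by (P3).

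By Claim 2 and (P2), a big face of length $\ell$ is adjacent to at most $\frac{\ell-1}2$ interior plain pentagons, and to at most $\frac{\ell-3}2$ if it is a boundary face.

\head{Type I.} An interior $P$ has four big neighbors, so these bounds hold with $P$ included. Each big face sends charge to each adjacent interior pentagon: 1 if it is a boundary face, and $\frac13$ otherwise.

Suppose all big neighbors of $c$ are interior. Then $c$ has at most one run, and $m\ge2$. If $m=3$, both $(c,r_1)$ and $(c,r_3)$ have clear ends. So $o_1=o_2=Z$, which contradicts (S1) as $X$ is then plain. Hence $c$ has at least three big neighbors, unless $m=4$. In that case call $c$ {\it special}. By (P2) and the absence of thetas, $o_2$ is not inner, so $r_2$ and $r_3$ have posts. Their only interior neighbor is $c$, so at most two pentagons are special.

Let each special $c$ take a second $\frac13$ from $r_0$. Along $r_0$ we see $o_0,r_1,c,r_4,o_4$, of which only $c$ is interior. Assign the last four of these to $c$. To each nonspecial interior pentagon along $r_0$, assign itself and its successor. The assigned faces are distinct, so an interior big face sends at most $\frac{\ell-1}6\le\ell-6$. A boundary big face sends at most $\frac{\ell-3}2\le\ell-5$. The total is at least $-\frac23$, a contradiction.

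\head{Type II.} Consider a run with $r_0$ interior. It is plain, by the remarks on $P$. If $m$ is 1 or 3, then $(c,r_m)$ is good. If $m$ is 2 or 4, then $(c,r_2)$ must be blocked at $r_1$, so $o_0$ is a pentagon. Both ends of $(r_1,o_0)$ are clear, so $o_0=P$ and $P$ is a boundary face. The other flank cannot be interior too: $o_0=o_m$ contradicts (S1) for $m=2$, and makes $r_0$ too short for $m=4$.

If $c$ has two big boundary neighbors, it takes $\frac12$ from each of two of them. Otherwise it takes $\frac15$ from each interior big neighbor, and the rest of 1 from its big boundary neighbor, if it has one. This rest is at most $\frac45$, unless $c$ has a run with $m=4$. In that case $c$ is the only interior neighbor of $r_0$, by (P2). So every big face keeps at least $\frac25$.

If there is no interior $P$, all faces end with nonnegative charge. The 2-vertex lies on a big face, so the total is positive. Suppose $P$ is interior, so that all flanks are boundary faces. Only $P$ and its two side faces can end with negative charge, and their sum is at least $-\frac75$. If some $c$ has no run, there are four big faces and the total is at least $\frac15$. Otherwise interior big faces send nothing, and every big face keeps at least 1. The near and far faces of $P$ are big, so the total is at least 1. Each case contradicts the total being 0.\eop

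We will use the following consequence. Let $H$ be a cubic solid graph other than the dodecahedron, and suppose all faces avoiding a vertex $v$ are odd. If $H$ has a cyclic 4-edge-cut, a minimal 4-set in the side avoiding $v$ gives (A). Otherwise (B) holds. Hence:
\begin{description}
\item[($*$)] $H$ has a good pair that avoids any one prescribed face at $v$, and no corner of which is adjacent to $v$.
\end{description}
For a good pair in a cubic graph $H$, the set $V(H_p)$ has $\kappa=2$, and all other 2-connected sets have $\kappa\ge4$.

\medskip
\noindent{\bf Proof of Theorem \ref{t1}:} Let $G$ and $H$ be as in Lemma \ref{min}.

\head{Case 1:} $H$ has a 3-edge-cut with at least two vertices on each side.

A {\it leaf} is a minimal set of at least two vertices of $H$ with $\partial=3$. Two 3-edge-cuts cannot cross: all four parts would have $\partial=3$ and odd size, whereas each side has odd size. So the leaves are disjoint, and there are at least two. View them as filled sets of $G$. Call a leaf {\it poor} if it has at most one 2-vertex. A poor leaf is not a triangle of $H$, by Lemma \ref{min}.

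For a poor leaf $L$, form $\hat L$ by contracting $G-L$ to a vertex $v$ and subdividing two of the three edges at $v$. Each of the three choices gives a solid graph with no theta. If $L$ contains an even face $Z$, then by Lemma \ref{even}, (\ref{pack}) holds in $\hat L$ for $\beta\equiv1$ and $Z\notin\C$. Otherwise we choose a pair in $L$ whose two budgets are valid in $\hat L$. For plain $L$, use ($*$); the two new 2-vertices supply the two missing tokens. If $L$ has a 2-vertex, use Theorems \ref{t3} and \ref{t4}, in setting (A) if $L$ contains a 4-set and in setting (C) if not. Being good does not depend on which two edges were subdivided, so one pair serves all three choices.

Form $G_p$ and $\beta_p$ from all the chosen pairs, and let $\C$ be a multiset of odd cycles of $G_p$. For each poor leaf, subdivide the two edges of its cut with the smallest loads. Then (\ref{pack}) holds for the cycles induced in each $\hat L$, with the budget just described. Let $G^\circ$ arise from $G$ by contracting each poor leaf and subdividing the same two edges at it.

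We check that $\beta\equiv1$ is valid on $G^\circ$. Each leaf supplies at least two 2-vertices. So $G^\circ$ has at least four, and at least two lie off any given thread. This handles 2-connected sets with $\partial\le2$. One with $\partial=3$ includes a leaf, or a contracted leaf with two of its threads, so it has a 2-vertex.

Add (\ref{pack}) for $G^\circ$ and for the poor leaves. As in Case 2 of Theorem \ref{t2}, the new vertices pay exactly for the cycles counted again. So (\ref{pack}) holds for $\C$, and $\beta_p$ is realizable. The same is true of $\beta_q$, and Lemma \ref{extend} colors $G$.

\smallskip
From now on $G$ is solid. By Lemma \ref{even} its even faces are pairwise adjacent, so they have a common branch vertex.

\head{Case 2:} Some branch vertex $v$ lies on all even faces and all subdivided threads.

By Lemma \ref{min}, $H$ is not the dodecahedron. Apply ($*$), prescribing an even face of $G$ if there is one. Since $\kappa(V(H_p))=2$, the graph $H_p$ is 2-connected. It has no 2-edge-cut with cycles on both sides, as the values of $\kappa$ on the sides would sum to 6. It has $|V(H)|-10\ge4$ branch vertices. So $H_p$, and hence $G_p$, is a subdivision of a 3-connected cubic graph.

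The graph $G_p$ has an even face. Indeed, the prescribed face survives. If none was prescribed, all faces of $G$ are odd and their number is even. Then $G_p$ has five fewer faces, and these cannot all be odd. Lower the budget of the 2-vertices of $G$ to 0. Lemmas \ref{double} and \ref{real} show that $\beta_p$ is realizable. The same holds for $\beta_q$, and Lemma \ref{extend} colors $G$.

\head{Case 3:} Case 2 fails, and exactly one thread is subdivided.

By (S1), some even face $Z=v_1\cdots v_{2\ell}$ is disjoint from this thread. If a 4-set of $G$ avoids $Z$, a minimal one gives setting (A) in $H$, and we finish as in Case 2. So assume $k(W)\ge5$ for every 2-connected $W\subseteq G-Z$.

The graph $H-Z$ is 2-connected, since a bridge and two edges of $Z$ would violate (S2). In particular, the outside neighbors $u_i$ of the $v_i$ are distinct. On $G-Z$ give $u_i$ budget 2 for odd $i$ and 0 for even $i$, and give the other vertices budget 1. We check a 2-connected set $W$. If it has at most one $u_i$, then $\kappa(W)\ge k(W)-1\ge4$. In general, each $u_i\in W$ with $i$ odd contributes 2 to $\kappa(W)$, and each component of $H-Z-W$ contributes at least 2. This suffices if $W$ has some $u_i$ with $i$ odd. Otherwise $W$ has two $u_i$ with $i$ even, and by planarity there are two components.

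So the budget is valid. Realize it, and add $v_i$ whenever $i$ is odd and $u_i$ is not chosen. Then $(v_i,u_i)$ have probabilities $(\frac34,\frac14)$ for odd $i$ and $(0,\frac12)$ for even $i$. Exchanging the parities and averaging colors $G$.

\head{Case 4:} Case 2 fails, and at least two threads are subdivided.

Every even face has a 2-vertex by Lemma \ref{even}. So the subdivided threads have no common end. If $n_2\ge4$, then $\beta\equiv1$ is valid by (S2), and $G$ is colorable. Let $n_2\le3$. If $G$ has a 4-set, a minimal one gives setting (A). Indeed, adding an outside vertex with two neighbors in it would give a set with $k\le3$ that misses a branch vertex, and then all subdivided threads would end at that vertex. If there is no 4-set and two subdivided threads share an end, Lemma \ref{even} shows that (C) holds. Otherwise (D) holds.

By Theorems \ref{t4} and \ref{t3}, there is a pair for which $\beta_p$ and $\beta_q$ are valid. Theorem \ref{t2} and Lemmas \ref{real} and \ref{extend} then color $G$. This contradiction completes the proof.\eop

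\end{document}
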